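\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title{A short proof of Orponen's discretised projection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Let $A \subset [0,1]$ be a $(\delta,1/2)$-set with $\sim \delta^{-1/2}$ points. Orponen proved that for $1/2 \leq s < 2 - \sqrt{2}$ there is $\sigma < s$ such that among any $\delta^{-\sigma}$ numbers in $[0,1]$ with separation $\delta^{s}$, some $t$ makes $A + tA$ contain $\gtrsim \delta^{-s}$ points with separation $\delta$. We prove this in under a page, for all $s \in [1/2,2/3)$ and $\sigma > 5s/2 - 1$. The proof is a single union bound, applied after restricting the second copy of $A$ to the place where $A$ is densest. One more paragraph extends it to all $s < 1$.
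\end{abstract}

\maketitle

\section{Introduction}

Write $\pi_{e}(x) = e \cdot x$ for $e \in S^{1}$. By a theorem of Kaufman \cite{Ka}, a Borel set $K \subset \R^{2}$ of Hausdorff dimension one satisfies
\begin{equation}\label{kaufman}
\dim \{e \in S^{1} : \dim \pi_{e}(K) < s\} \leq s, \qquad 0 \leq s \leq 1.
\end{equation}
Bourgain \cite{Bo} improved this for $s$ near $1/2$, and his proof has been simplified by O'Regan, Shmerkin and Wang \cite{OSW}. The optimal right hand side is now known to be $\max\{2s - 1,0\}$, by deep work of Orponen and Shmerkin \cite{OS} and Ren and Wang \cite{RW}.

This note concerns an improvement of \eqref{kaufman} at a single scale, for product sets and well-separated directions, which Orponen \cite{Or1} found in 2014. Its statement uses a notion going back to Katz and Tao \cite{KT}.\footnote{We write $X \lesssim Y$ if $X \leq CY$, and $X \sim Y$ if $X \lesssim Y \lesssim X$. The constants in the hypotheses are arbitrary but fixed. All other constants, and the threshold for $\delta$, may depend on them and on $s$ and $\sigma$. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$.}

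\begin{definition}
A \emph{$(\delta,1/2)$-set} is a $\delta$-separated set $A \subset [0,1]$ which has $\lesssim (\rho/\delta)^{1/2}$ points in every interval of length $\rho \geq \delta$.
\end{definition}

\begin{thm}\label{main}
Let $1/2 \leq s < 2/3$ and $\sigma > 5s/2 - 1$, and let $\delta > 0$ be sufficiently small. Suppose that $A \subset [0,1]$ is a $(\delta,1/2)$-set with $|A| \sim \delta^{-1/2}$, and that $E \subset [0,1]$ has a subset with cardinality $\gtrsim \delta^{-\sigma}$ and separation $\gtrsim \delta^{s}$. Then, for some $t \in E$, the set $A + tA$ has a $\delta$-separated subset with at least $\delta^{-s}$ points.
\end{thm}

\begin{remark}
Since $5s/2 - 1 < s$ for $s < 2/3$, one can always take $\sigma < s$, whereas Kaufman's bound corresponds to $\sigma = s$. So Theorem \ref{main} contains \cite[Theorem 1.6]{Or1}, which provides some $\sigma < s$ when $1/2 \leq s < 2 - \sqrt{2}$. (The separation of $E$ is misprinted as $\delta^{-s}$ in that statement. The abstract and the proof in \cite{Or1} have $\delta^{s}$.)
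\end{remark}

Our contribution is the proof, so let us recall the earlier ones. In \cite{Or1}, near-equality in Kaufman's estimate is used to locate a fan of tubes carrying much of $A \times A$. After several refinements, Solymosi's sum-product argument \cite{So2} is run on this fan.

The simplest earlier proof we know is also due to Orponen \cite[Theorem 1.5]{Or2}. It gives every $s \in [1/2,1)$ and $\sigma > (3s - 1)/2$, and it applies to sets that are not products. It cuts the plane into cells with a polynomial, bounds the number of cells that a tube can enter, and proves an incidence bound in each cell by Cauchy--Schwarz and a dyadic energy estimate. A second use of Cauchy--Schwarz adds up the cells. Orponen points out in \cite[Section 5]{Or2} that for $A \times A$ a rectangular grid can replace the polynomial, and that the separate treatment of points near the cell walls is then unnecessary. The other steps remain.

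The proof below uses none of these steps. Among all runs of a given number of consecutive points of $A$, we take one of least diameter, which we call the \emph{window}. Let $B$ consist of every $m$th point of the window. If $a + tb$ and $a' + tb'$ nearly agree, with $b,b' \in B$ and $t \in [0,1]$, then $|a - a'|$ is less than the diameter of the window. By minimality, $a'$ is then one of the few points next to $a$ in $A$. Thus a point of $A \times B$ has few others to collide with, and it meets each of them for at most one $t \in E$. So for some $t$, half of the points of $A \times B$ collide with nothing.

The fact that two distant points share a tube in few directions is the basis of Kaufman's argument, and of both proofs above. Exploiting nearby elements is also a familiar idea in sum-product theory: see Solymosi's nearest neighbour argument \cite{So1}, and the ``squeezing'' of small gaps into larger ones in \cite{RSSS,HRS}. Our choice of window is in that spirit, although we have not seen it used for projections.

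Section \ref{discrete} shows the idea for finite sets, where there is no scale $\delta$. Section \ref{mainProof} proves Theorem \ref{main} and does not depend on the other sections or on any reference. The appendix recovers the exponents of \cite{Or2} for $A \times A$ by the same method.

\section{Remarks on the discrete problem}\label{discrete}

Let $A \subset \R$ and $E \subset [0,1]$ be finite sets with $1 \leq |E| \leq |A|^{2}$. The estimate
\begin{equation}\label{ST}
\max_{t \in E} |A + tA| \gtrsim |A||E|^{1/2}
\end{equation}
is a standard consequence of the Szemer\'edi--Trotter theorem \cite{ST}. For product sets, that theorem has a proof by grid decomposition, see Solymosi and Tardos \cite{SoT}. The window gives \eqref{ST} directly.

\begin{proposition}\label{discreteProp}
If $1 \leq h < |A|$ is an integer and $|E| \geq 4h^{2}$, then $|A + tA| \geq h|A|/2$ for some $t \in E$.
\end{proposition}

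\begin{proof}
Write $A = \{a_{1} < \dots < a_{n}\}$, choose $k$ to minimise $\ell = a_{k + h} - a_{k}$, and let $B = \{a_{k},\ldots,a_{k + h - 1}\}$. Fix $(a,b) \in A \times B$, and suppose that $a + tb = a' + tb'$ for some $t \in E$ and some other $(a',b') \in A \times B$. Then $b' \neq b$, so $(a',b')$ determines $t$. Moreover $|a - a'| \leq |b - b'| < \ell$, which leaves fewer than $2h$ choices for $a'$. So this happens for at most $2h^{2} \leq |E|/2$ values of $t$. By averaging, there is $t \in E$ for which at least half of the $h|A|$ sums $a + tb$ occur only once.
\end{proof}

At scale $\delta$, the one thing that can go wrong is that $(a',b')$ no longer determines $t$ when $b'$ is very close to $b$. This is why we will take a longer window and keep only every $m$th point.

\section{Proof of the main theorem}\label{mainProof}

Write $A = \{a_{1} < \dots < a_{n}\}$, where $n \sim \delta^{-1/2}$. Passing to a subset, assume that $E$ is $r$-separated, with $r \sim \delta^{s}$ and $|E| \gtrsim \delta^{-\sigma}$.

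\subsection{Finding a window}\label{finding}
The $(\delta,1/2)$-set condition, applied to the interval $[a_{i},a_{j}]$, gives
\begin{equation}\label{gaps}
a_{j} - a_{i} \gtrsim \delta (j - i)^{2}, \qquad i < j.
\end{equation}
So there is an integer $m \sim \delta^{-s/2}$ such that $a_{i + m} - a_{i} \geq 2\delta/r$ for all $i \leq n - m$. Put
\begin{displaymath}
h := \lceil 2\delta^{-s}/n \rceil \sim \delta^{1/2 - s}.
\end{displaymath}
Since $s < 2/3$, the number $mh \sim \delta^{(1 - 3s)/2}$ is less than $n$ for small $\delta$. Choose $k \in \{1,\ldots,n - mh\}$ to minimise $\ell := a_{k + mh} - a_{k}$. By minimality, $|a_{i} - a_{j}| < \ell$ implies $|i - j| < mh$, so
\begin{equation}\label{few}
|\{a' \in A : |a - a'| < \ell\}| \leq 2mh, \qquad a \in A.
\end{equation}
The set
\begin{displaymath}
B := \{a_{k},a_{k + m},\ldots,a_{k + (h - 1)m}\}
\end{displaymath}
has $h$ points and is $(2\delta/r)$-separated. It stops short of $a_{k + mh}$, so $\diam B \leq \ell - \delta$.

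\subsection{Using the window}\label{using}
Call $t \in E$ \emph{bad} for $(a,b) \in A \times B$ if some other point $(a',b') \in A \times B$ satisfies
\begin{equation}\label{collision}
|(a + tb) - (a' + tb')| < \delta.
\end{equation}
Fix $(a,b)$. As $0 \leq t \leq 1$, inequality \eqref{collision} implies $|a - a'| < \delta + |b - b'| \leq \ell$. By \eqref{few}, at most $2mh^{2}$ points $(a',b')$ can therefore occur. Each of them has $b' \neq b$, because $A$ is $\delta$-separated. So for each of them, \eqref{collision} confines $t$ to an open interval of length $2\delta/|b - b'| \leq r$, which contains at most one point of $E$. Hence the number of bad $t$ for $(a,b)$ is at most
\begin{displaymath}
2mh^{2} \sim \delta^{1 - 5s/2}.
\end{displaymath}
Since $\sigma > 5s/2 - 1$, this is at most $|E|/2$ for small $\delta$.

By averaging, some $t \in E$ is bad for at most half of the points of $A \times B$. The remaining points $(a,b)$ number at least $nh/2 \geq \delta^{-s}$, and their sums $a + tb \in A + tA$ are pairwise at distance at least $\delta$. This proves Theorem \ref{main}. \qed

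\appendix

\section{Reaching every exponent below one}

If a pair of points is allowed to collide for several values of $t$, we can afford a smaller $m$. At the cost of a harmonic sum, this gives the bound that \cite[Theorem 1.5]{Or2} yields for $A \times A$.

\begin{thm}
Theorem \ref{main} holds for all $1/2 \leq s < 1$ and $\sigma > (3s - 1)/2$.
\end{thm}

\begin{proof}
Keep $r$ and $h$ as in Section \ref{mainProof}, but set $m := \lceil \delta^{(s - 1)/2} \rceil$. Then $mh \sim \delta^{-s/2}$ is less than $n$ for small $\delta$. Define $\ell$ and $B$ as in Section \ref{finding}. We still have \eqref{few} and $\diam B \leq \ell - \delta$, though $B$ need not be $(2\delta/r)$-separated.

Fix $(a,b) \in A \times B$. Let $b' \in B$ lie $j \geq 1$ places from $b$ in the ordering of $B$, and write $d := |b - b'| \geq \delta$. By \eqref{gaps}, $d \gtrsim \delta (jm)^{2}$. Inequality \eqref{collision} implies $|a - a'| < \delta + d \leq \min\{\ell,2d\}$, which leaves $\lesssim \min\{mh,(d/\delta)^{1/2}\}$ choices for $a'$. Each choice accounts for at most $1 + 2\delta/(rd)$ values $t \in E$. So the number of bad $t$ caused by $b'$ is
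\begin{displaymath}
\lesssim mh + \left(\frac{d}{\delta}\right)^{1/2} \frac{\delta}{rd} \lesssim mh + \frac{1}{rjm}.
\end{displaymath}
There are at most two points $b'$ for each $j$. Hence the total number of bad $t$ for $(a,b)$ is
\begin{displaymath}
\lesssim mh^{2} + \frac{1}{rm}\sum_{j = 1}^{h} \frac{1}{j} \lesssim \delta^{(1 - 3s)/2}\log(1/\delta).
\end{displaymath}
For small $\delta$ this is at most $|E|/2$, and the last paragraph of Section \ref{using} finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. \textbf{112} (2010), 193--236.

\bibitem{HRS} B. Hanson, O. Roche-Newton and S. Senger, \emph{Convexity, superquadratic growth, and dot products}, J. Lond. Math. Soc. (2) \textbf{107} (2023), 1900--1923.

\bibitem{KT} N. H. Katz and T. Tao, \emph{Some connections between Falconer's distance set conjecture and sets of Furstenburg type}, New York J. Math. \textbf{7} (2001), 149--187.

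\bibitem{Ka} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968), 153--155.

\bibitem{OSW} W. O'Regan, P. Shmerkin and H. Wang, \emph{Simple proofs of discretised projection theorems}, arXiv:2511.21656.

\bibitem{Or1} T. Orponen, \emph{A discretised projection theorem in the plane}, arXiv:1407.6543.

\bibitem{Or2} T. Orponen, \emph{Projections of planar sets in well-separated directions}, Adv. Math. \textbf{297} (2016), 1--25. Numbering refers to arXiv:1504.07189.

\bibitem{OS} T. Orponen and P. Shmerkin, \emph{Projections, Furstenberg sets, and the $ABC$ sum-product problem}, J. Amer. Math. Soc. \textbf{39} (2026), 857--913.

\bibitem{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.

\bibitem{RSSS} I. Ruzsa, G. Shakan, J. Solymosi and E. Szemer\'edi, \emph{On distinct consecutive differences}, in: Combinatorial and Additive Number Theory IV, Springer, 2021.

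\bibitem{So1} J. Solymosi, \emph{On sum-sets and product-sets of complex numbers}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), 921--924.

\bibitem{So2} J. Solymosi, \emph{Bounding multiplicative energy by the sumset}, Adv. Math. \textbf{222} (2009), 402--408.

\bibitem{SoT} J. Solymosi and G. Tardos, \emph{On the number of $k$-rich transformations}, Proc. 23rd Annual Symposium on Computational Geometry, ACM, 2007, 227--231.

\bibitem{ST} E. Szemer\'edi and W. T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica \textbf{3} (1983), 381--392.

\end{thebibliography}

\end{document}
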